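# K-STABILITY OF $\mathcal Z$-STABLE $C^*$-ALGEBRAS FROM A SINGLE LOOP

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $A$ be a $C^*$-algebra, unital or not, that absorbs the Jiang–Su algebra $\mathcal Z$. We give a short proof of Jiang's theorem that $\pi_i(\mathcal U(A))\cong K_{i+1}(A)$ for all $i\ge 0$. The scalar loop $z\mapsto z1$ in the dimension drop algebra $Z_{2,3}$ can be deformed into a corner of a subalgebra of the form $\mathbf M_2\otimes H$. Functional calculus and one rotation then show that the pair $(\mathcal U(\mathbf M_2(A)),\mathcal U(A))$ has trivial relative homotopy groups.

## 0. Introduction and summary of results

Write $\mathcal Z$ for the Jiang–Su algebra [9], and call a $C^*$-algebra $A$ $\mathcal Z$-stable when $A\cong A\otimes\mathcal Z$. Jiang [8] showed that the K-theory of such an algebra can largely be read off without passing to matrices. We keep Jiang's numbering of the results.

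**Theorem 1.** *Let $p,q$ be projections in a unital $\mathcal Z$-stable $C^*$-algebra $A$, with $q$ full.*

(a) *If $p$ is full and $[p]=[q]$ in $K_0(A)$, then $p\sim q$.*

(b) *If $\tau(p)<\tau(q)$ for every normalized quasi-trace $\tau$ on $A$, then $p\precsim q$.*

**Theorem 2.** *For a unital $\mathcal Z$-stable $C^*$-algebra $A$, the canonical homomorphism $\mathcal U(A)/\mathcal U_0(A)\to K_1(A)$ is bijective.*

Both are consequences of the main theorem of [8], whose proof is the subject of this note.

**Theorem 3.** *Let $A$ be a $\mathcal Z$-stable $C^*$-algebra, unital or not. For every $k\geq1$, the inclusion $\mu_k:\mathcal U(A)\to\mathcal U(\mathbf M_k(A))$ is a weak homotopy equivalence. For every $i\ge0$, stabilization gives an isomorphism*
$$\pi_i(\mathcal U(A))\cong\begin{cases}K_0(A),& i\text{ odd},\\ K_1(A),& i\text{ even}.\end{cases}$$

In the language of Thomsen [14], $A$ is K-stable. For other classes with this property, see Rieffel [10], Thomsen [14], Zhang [15], and the recent work [5] on pure algebras.

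Jiang's proof constructs maps $\mathcal U(\mathbf M_k(A))\to\mathcal U(A\otimes Z_{m,n})$ and verifies, by a series of homotopies, that in the limit they invert $\mu_k$ on both sides. The shortest earlier proof that we know is due to Carrión, Gabe, Schafhauser, Tikuisis and White [4, §4.2] for $K_1$-injectivity, and to Hua [7] for the rest. It uses the Rørdam–Winter description [12] of $\mathcal Z$ as a limit of copies of $Z_{2^\infty,3^\infty}$. One first treats UHF-stable algebras. One then carries injectivity and surjectivity separately through the extension that defines $A\otimes Z_{2^\infty,3^\infty}$, extends both to non-unital algebras, and suspends. The last steps can also be obtained from the permanence properties of Thomsen's homology theory ([14, Theorem 3.11]; see also [13]).

The proof given here needs no inverse to $\mu_k$, no UHF-stable case, no extension argument and no Rørdam–Winter theorem. It rests on one loop of $6\times6$ matrix functions, which does not depend on $A$. A single deformation made from this loop gives injectivity and surjectivity together, in all degrees, with or without a unit. About $\mathcal Z$ we use only the two facts from [9] that are also the starting point of [8]. K-theory enters only at the end, to identify the stable groups.

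Section 1 fixes notation and lists the facts that we quote. Section 2 contains the proof of Theorem 3, and so of Theorem 2, followed by an account of the ideas that are borrowed. For completeness, §3 deduces Theorem 1 by Jiang's argument.

## 1. Preliminaries

**Notation 1.1.** Tensor products are minimal, so they preserve inclusions.

1. $\mathbf M_n$ is the algebra of complex $n\times n$ matrices and $\mathbf{SU}_n$ is its special unitary group. We put $e=\operatorname{diag}(1,0)\in\mathbf M_2$, and write $A\otimes e$ for $A\otimes\mathbb Ce$.

2. For any $C^*$-algebra $A$, $\mathcal U(A)$ is the group of unitaries of the form $1+a$, $a\in A$, in a unital $C^*$-algebra containing $A$. The choice of that algebra is immaterial, and for unital $A$ this is the usual unitary group. A $*$-homomorphism $\phi$ acts on these groups by $1+a\mapsto1+\phi(a)$. The map $\mu_k$ is $u\mapsto u\oplus 1_{k-1}$.

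3. $Z_{m,n}$ is the algebra of continuous $d:[0,1]\to\mathbf M_m\otimes\mathbf M_n$ with $d(0)\in\mathbf M_m\otimes1$ and $d(1)\in1\otimes\mathbf M_n$.

**Theorem 1.2** (Jiang and Su [9]; for (a), see also [11, Theorem 2.1]).

(a) *If $m$ and $n$ are coprime, then $Z_{m,n}$ embeds unitally in $\mathcal Z$.*

(b) *$\mathcal Z\cong\mathcal Z^{\otimes\infty}$.*

If $A$ is $\mathcal Z$-stable, part (b) gives isomorphisms $\sigma_n:A\otimes\mathcal Z\to A$ with
$$\sigma_n(a\otimes1)\to a\qquad(a\in A).\tag{1.1}$$
Indeed, identify $A$ with $A\otimes\mathcal Z^{\otimes\infty}$, and let $\sigma_n$ insert the extra factor after the first $n$ copies of $\mathcal Z$ (cf. [11, Lemma 4.4]).

*Remark 1.3.* We use two textbook facts from homotopy theory [6, Chapter 4].

(a) $\pi_1(\mathbf{SU}_n)=\pi_2(\mathbf{SU}_n)=0$. This follows from $\mathbf{SU}_2=S^3$ and the bundles $\mathbf{SU}_{n-1}\to\mathbf{SU}_n\to S^{2n-1}$.

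(b) Let $Y\subseteq X$, and let $B^i$ be the closed $i$-ball. Suppose that for each $i\geq0$, every map $(B^i,\partial B^i)\to(X,Y)$ is homotopic, through maps of pairs, to a map into $Y$. Then $Y\hookrightarrow X$ is a weak homotopy equivalence.

**Definition 1.4.** Let $A$ and $D$ be $C^*$-algebras. A *loop* in $\mathcal U(D)$ is a continuous map $f:\mathbb T\to\mathcal U(D)$ with $f(1)=1$. Homotopies of loops are required to keep this condition. Thus $f-1\in S\otimes D$, where $S=C_0(\mathbb T\setminus\{1\})$. For $u\in\mathcal U(A)$, let $\phi_u:S\to A$ be the functional calculus of $u$, and put
$$f[u]=1+(\phi_u\otimes\mathrm{id}_D)(f-1)\in\mathcal U(A\otimes D).$$

This operation has the following properties.

(F1) If $u\in\mathcal U(A_0)$ and $f$ is a loop in $\mathcal U(D_0)$, for $C^*$-subalgebras $A_0\subseteq A$ and $D_0\subseteq D$, then $f[u]\in\mathcal U(A_0\otimes D_0)$.

(F2) If $D$ is unital and $f(z)=z1_D$, then $f[u]=1+(u-1)\otimes1_D$. We denote this unitary by $u\otimes1$.

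(F3) $f[u]$ is jointly continuous in $f$ and $u$.

The first two are immediate. For the third, the maps $\phi_u\otimes\mathrm{id}_D$ are contractive, and $u\mapsto(\phi_u\otimes\mathrm{id}_D)(x)$ is continuous for the elements $x=(z^j-1)\otimes d$, $j\in\mathbb Z$, $d\in D$. These span a dense subspace of $S\otimes D$.

As a guide to §2, consider $D=\mathbf M_2$. There the scalar loop is homotopic to $\operatorname{diag}(z^2,1)$, which occupies one corner and leaves an equivalent corner unused. The unused corner makes room for a $2\times2$ matrix over $A$. Although $\mathcal Z$ has no non-trivial projections, its scalar loop can be moved aside in the same way.

## 2. Homotopy groups of the unitary group

We begin with the loop.

**Lemma 2.1.** *There are a $C^*$-algebra $H$, an embedding $\mathbf M_2\otimes H\subseteq\mathcal Z$, and a homotopy $(f_s)_{0\le s\le1}$ of loops in $\mathcal U(\mathcal Z)$, such that $f_0(z)=z1$ and $f_1$ is a loop in $\mathcal U(e\otimes H)$.*

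*Proof.* **The subalgebra.** Write $\mathbf M_6=\mathbf M_2\otimes\mathbf M_3$ and $P=\operatorname{diag}(1,1,0)\in\mathbf M_3$. The representations $a\mapsto a\otimes P$ and $a\mapsto\operatorname{diag}(a,0,a,0)$ of $\mathbf M_2$ on $\mathbb C^6$ both have multiplicity two, so they are unitarily equivalent. The second extends to the representation $b\mapsto\operatorname{diag}(b,b)$ of $\mathbf M_3$. We therefore have unital embeddings $\alpha:\mathbf M_2\to\mathbf M_6$ and $\beta:\mathbf M_3\to\mathbf M_6$ with
$$\alpha(a)=a\otimes1_3,\qquad\beta(a\oplus0)=a\otimes P\qquad(a\in\mathbf M_2).\tag{2.1}$$
Put
$$\begin{aligned}D&=\{d\in C([0,1],\mathbf M_6):\ d(0)\in\alpha(\mathbf M_2),\ d(1)\in\beta(\mathbf M_3)\},\\ H&=\{h\in C([0,1],\mathbf M_3):\ h(0)\in\mathbb C1_3,\ h(1)\in\mathbb CP\}.\end{aligned}$$
By (2.1), $\mathbf M_2\otimes H\subseteq D$. Since $\beta(\mathbf M_3)$ is unitarily conjugate to $1\otimes\mathbf M_3$, conjugation by a path of unitaries starting at $1$ identifies $D$ with $Z_{2,3}$. So $D$ embeds unitally in $\mathcal Z$, and we may work in $D$.

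**The loop.** As $\pi_1(\mathbf{SU}_3)=0$, there is a homotopy of loops in $\mathbf{SU}_3$ from the constant loop to $\operatorname{diag}(z,z,z^{-2})$. Multiplying it by $z^2$, we get a homotopy $(g_t)$ of loops in $\mathcal U(\mathbf M_3)$ with
$$g_0(z)=z^21_3,\qquad g_1(z)=1+(z^3-1)P,\qquad\det g_t(z)=z^6.$$
For each $z$, the function $t\mapsto g_t(z)-1$ lies in $H$. Hence
$$f(z)(t)=1+e\otimes(g_t(z)-1)$$
defines a loop $f$ in $\mathcal U(e\otimes H)$. It satisfies
$$f(z)(0)=\alpha(\operatorname{diag}(z^2,1)),\quad f(z)(1)=\beta(\operatorname{diag}(z^3,1,1)),\quad\det f(z)(t)=z^6.\tag{2.2}$$

**The homotopy.** Let $G\subseteq\mathcal U(D)$ be the group of paths in $\mathbf{SU}_6$ that start in $\alpha(\mathbf{SU}_2)$ and end in $\beta(\mathbf{SU}_3)$. By (2.2), $z\mapsto z^{-1}f(z)$ is a loop in $G$. The endpoint map $G\to\mathbf{SU}_2\times\mathbf{SU}_3$ is a pullback of the path fibration $C([0,1],\mathbf{SU}_6)\to\mathbf{SU}_6\times\mathbf{SU}_6$, whose fibre is the loop space of $\mathbf{SU}_6$. This gives an exact sequence
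$$\pi_2(\mathbf{SU}_6)\to\pi_1(G)\to\pi_1(\mathbf{SU}_2\times\mathbf{SU}_3).$$
The outer groups vanish, so $z^{-1}f(z)$ is null-homotopic in $G$. Multiplying a null-homotopy by $z$ gives the required homotopy, with $f_1=f$. $\square$

Next we substitute a $2\times2$ unitary matrix for $z$.

**Proposition 2.2.** *For every $C^*$-algebra $A$, there is a homotopy*
$$\Phi_s:\mathcal U(A\otimes\mathbf M_2)\to\mathcal U(A\otimes\mathbf M_2\otimes\mathcal Z),\qquad0\le s\le2,$$
*such that:*

1. *$\Phi_0(u)=u\otimes1$;*
2. *every $\Phi_s$ maps $\mathcal U(A\otimes e)$ into $\mathcal U(A\otimes e\otimes\mathcal Z)$;*
3. *$\Phi_2$ maps all of $\mathcal U(A\otimes\mathbf M_2)$ into $\mathcal U(A\otimes e\otimes\mathcal Z)$.*

*Proof.* For $0\le s\le1$, put $\Phi_s(u)=f_s[u]$, with $f_s$ as in Lemma 2.1. By (F1)–(F3), this is a homotopy satisfying (1) and (2). Moreover, by (F1),
$$\begin{aligned}\Phi_1(u)&\in\mathcal U(A\otimes\mathbf M_2\otimes e\otimes H)&&\text{for all }u,\\ \Phi_1(u)&\in\mathcal U(A\otimes e\otimes e\otimes H)&&\text{for }u\in\mathcal U(A\otimes e).\end{aligned}\tag{2.3}$$

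Let $\xi_1,\xi_2$ be the standard basis of $\mathbb C^2$. Let $(R_s)_{0\le s\le1}$ be the path of rotations of $\mathbb C^2\otimes\mathbb C^2$ that starts at $1$, fixes $\xi_1\otimes\xi_1$ and $\xi_2\otimes\xi_2$, and turns $\xi_2\otimes\xi_1$ through a right angle into $\xi_1\otimes\xi_2$. Then
$$R_s(e\otimes e)R_s^*=e\otimes e,\qquad R_1(\mathbf M_2\otimes e)R_1^*=e\otimes\mathbf M_2.$$
Consider the automorphisms $\rho_s=\mathrm{id}_A\otimes\operatorname{Ad}R_s\otimes\mathrm{id}_H$ of the subalgebra
$$A\otimes\mathbf M_2\otimes\mathbf M_2\otimes H\subseteq A\otimes\mathbf M_2\otimes\mathcal Z,$$
and put $\Phi_{1+s}=\rho_s\circ\Phi_1$. Each $\rho_s$ fixes $A\otimes e\otimes e\otimes H$, so (2) continues to hold by (2.3). Finally, (3) follows from (2.3) and
$$\rho_1(A\otimes\mathbf M_2\otimes e\otimes H)=A\otimes e\otimes\mathbf M_2\otimes H\subseteq A\otimes e\otimes\mathcal Z.\qquad\square$$

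**Theorem 2.3.** *If $A$ is $\mathcal Z$-stable, then $\mu_2:\mathcal U(A)\to\mathcal U(\mathbf M_2(A))$ is a weak homotopy equivalence.*

*Proof.* We apply Remark 1.3(b) to $X=\mathcal U(A\otimes\mathbf M_2)$ and $Y=\mathcal U(A\otimes e)$. Let $w:(B^i,\partial B^i)\to(X,Y)$ be continuous.

Amplify the maps in (1.1) to $\sigma_n:A\otimes\mathbf M_2\otimes\mathcal Z\to A\otimes\mathbf M_2$. They carry $A\otimes e\otimes\mathcal Z$ onto $A\otimes e$. The convergence in (1.1) is uniform on compact sets. So for some $n$, the map of pairs $w'=\sigma_n\circ\Phi_0\circ w$ satisfies $\|w'-w\|_\infty<1$.

The elements $(1-t)w(x)+tw'(x)$, $0\le t\le1$, are then invertible. They lie in $1+A\otimes\mathbf M_2$, and in $1+A\otimes e$ when $x\in\partial B^i$. The unitary parts of their polar decompositions therefore form a homotopy of maps of pairs from $w$ to $w'$. By Proposition 2.2, $\sigma_n\circ\Phi_s\circ w$ is a homotopy of maps of pairs from $w'$ to a map into $Y$. $\square$

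*Proof of Theorems 2 and 3.* Matrix algebras over $A$ are $\mathcal Z$-stable. By Theorem 2.3, each inclusion in
$$\mathcal U(\mathbf M_k(A))\to\mathcal U(\mathbf M_{2k}(A))\to\mathcal U(\mathbf M_{4k}(A))\to\cdots$$
is a weak homotopy equivalence. Hence, for all $k\ge1$ and $i\ge0$, the canonical map
$$\pi_i(\mathcal U(\mathbf M_k(A)))\to\varinjlim_l\pi_i(\mathcal U(\mathbf M_l(A)))$$
is an isomorphism. Comparing this with the case $k=1$ shows that $\mu_k$ is a weak homotopy equivalence. Since $\pi_i(\mathcal U(B))=\pi_0(\mathcal U(C_0(\mathbb R^i)\otimes B))$ for every $C^*$-algebra $B$, the limit is $K_1(C_0(\mathbb R^i)\otimes A)$. By Bott periodicity [1, §9], this is $K_0(A)$ for odd $i$ and $K_1(A)$ for even $i$. Theorem 2 is the case $i=0$. $\square$

*Remark 2.4.* Several ingredients come from earlier work.

- Trading $u\otimes1_k$ for $u^k\oplus1_{k-1}$ is classical, and is the basis of both [14] and [8]. The endpoint values in (2.2) are those of Jiang's maps [8, Definition 2.3].
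- The flip on $\mathbf M_k\otimes\mathbf M_k$ is used in [8, Corollary 2.6].
- The relative position of $\alpha$ and $\beta$ in (2.1) is essentially the one Rørdam uses in [11, Lemma 4.2] to find orthogonal, equivalent positive elements in $Z_{n,n+1}$.
- It is standard to view a unitary as a $*$-homomorphism defined on $S$.

What we have not found elsewhere is the deformation of the scalar loop into $e\otimes H$, and its use to kill the relative homotopy groups directly.

## 3. Cancellation and comparison of full projections

This section plays no part in the proof of the main theorem. It condenses the argument of [8, §3], and no novelty is claimed for it.

Let $A$ be unital and $\mathcal Z$-stable, and let $V(A)$ be its Murray–von Neumann semigroup with the algebraic order. By (1.1), any projection $q\in A$ is unitarily equivalent to $\sigma_n(q\otimes1)$ for large $n$. It follows that $qAq$ is $\mathcal Z$-stable. It also follows that $p\otimes1\precsim q\otimes1$ in $A\otimes\mathcal Z$ implies $p\precsim q$, and likewise for $\sim$.

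**Lemma 3.1.** *Let $p,q\in A$ be projections and let $m,n$ be coprime. Suppose that $v_0\in qAp\otimes\mathbf M_m\otimes1$ and $v_1\in qAp\otimes1\otimes\mathbf M_n$ satisfy $v_j^*v_j=p\otimes1$, and that the projections $r_j=q\otimes1-v_jv_j^*$ ($j=0,1$) are equivalent in $\mathbf M_{mn}(A)$. Then $p\precsim q$. If $r_0=0$, then $p\sim q$.*

*Proof.* Put $B=qAq$. Adding to $v_1v_0^*$ a partial isometry from $r_0$ to $r_1$, we get a unitary $w\in\mathbf M_{mn}(B)$ with $wv_0=v_1$.

Choose integers $a,b$ with $an+bm=1$. By Theorem 2, there are unitaries in $\mathbf M_m(B)$ and $\mathbf M_n(B)$ with classes $a[w]$ and $b[w]$ in $K_1(B)$. Their images $c_0\in B\otimes\mathbf M_m\otimes1$ and $c_1\in B\otimes1\otimes\mathbf M_n$ have classes $an[w]$ and $bm[w]$. Thus $[c_0]=[c_1^*w]$, and Theorem 2 gives a path $w_t$ of unitaries in $\mathbf M_{mn}(B)$ from $c_0$ to $c_1^*w$.

The path $v(t)=w_tv_0$ runs from $c_0v_0$ to $c_1^*v_1$, so $v\in A\otimes Z_{m,n}\subseteq A\otimes\mathcal Z$. We have $v^*v=p\otimes1$ and $vv^*\le q\otimes1$, with equality if $r_0=0$. $\square$

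*Proof of Theorem 1.* Let $x$ and $y$ be the classes of $p$ and $q$ in $V(A)$.

(a) We have $x+c=y+c$ for some $c\in V(A)$. By fullness, $c\le Nx$ and $c\le Ny$ for some $N$. Hence $x+Nx=y+Nx$ and $x+Ny=y+Ny$. In a sum of $k\ge2N$ terms, each equal to $x$ or $y$, any one term can therefore be changed from $x$ to $y$. So $kx=ky$ for $k\ge2N$ (cf. [2, Theorem 3.1.4]). Lemma 3.1 now applies with $m=2N$, $n=2N+1$ and $r_0=r_1=0$.

(b) We use a result of Blackadar and Rørdam [3, Theorem 3.3, Lemmas 2.3 and 2.8], valid in every unital $C^*$-algebra: if $q$ is full and $\tau(p)<\tau(q)$ for all normalized quasi-traces $\tau$, then $mx+[1]\le my$ for some $m\ge1$.

As $x,y\le[1]$, this gives $kx+y\le ky$ for $k=m$ and for $k=n:=m+1$. We can thus choose partial isometries $v_0,v_1$ of the form required in Lemma 3.1, with $r_0$ and $r_1$ full. Both $r_j$ have class $mn([q]-[p])$ in $K_0(A)$, so they are equivalent by part (a) for $\mathbf M_{mn}(A)$. Lemma 3.1 gives $p\precsim q$. $\square$
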